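\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}\newcommand{\e}{\varepsilon}\newcommand{\dd}{\mathrm d}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\bD}{\mathbf D}\newcommand{\sC}{\mathsf C}\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}\DeclareMathOperator{\Dom}{Dom}
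\DeclareMathOperator{\arsinh}{arsinh}

\title[Abelian Yang--Mills dynamics at fixed coupling]{Scaling limit of the abelian Yang--Mills Langevin dynamics at fixed coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stationary Langevin dynamics of $U(1)$ lattice Yang--Mills theory has a Gaussian diffusive scaling limit at every fixed coupling. This holds in every dimension, including the critical dimension four, for every smooth plaquette action and every ergodic Gibbs state. The limit is a component of a system of linear stochastic heat equations. For the Wilson and Villain actions in $d\ge4$ at large fixed $\beta$, we show that it is non-trivial and close to the stochastic Maxwell equation with a renormalized stiffness. It never equals that equation, because phase slips leave a Brownian term in the limit.

\smallskip\noindent\textit{MSC 2020 classification:} 60K35 (Primary), 60H15, 81T13, 81T27 (Secondary)
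\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large scale behavior of the Langevin dynamics of $U(1)$ lattice gauge theory when the coupling is kept fixed. The model assigns an angle $\theta(e)$ to each edge of $\Z^d$. Its action and dynamics are
\begin{equation}\label{e:SDE}
H(\theta)=\sum_p h(\dd\theta(p)),\qquad
d\theta_t(e)=-\partial_eH(\theta_t)\,dt+\sqrt2\,dB_t(e),
\end{equation}
where $p$ runs over plaquettes, $h$ is smooth, even and $2\pi$-periodic, and the $B(e)$ are independent Brownian motions. We absorb the inverse coupling $\beta$ into $h$. There are two main examples.
\begin{itemize}
\item \textbf{Wilson model:} $h(\alpha)=-\beta\cos\alpha$.
\item \textbf{Villain model:} $e^{-h(\alpha)}=\sum_{n\in\Z}e^{-\beta(\alpha+2\pi n)^2/2}$.
\end{itemize}

Continuum Yang--Mills Langevin dynamics were constructed in two and three dimensions in \cite{CCHS22,CCHS24}, and their lattice approximations converge in two dimensions \cite{CS23}. Chevyrev, Qu and Shen \cite{CQS26} proved that in $d=3$, with lattice spacing $\e$ and $\beta\asymp\e^{-1}$, the DeTurck-gauge version of \eqref{e:SDE} converges to the stochastic heat equation. They also observed that, under the canonical scaling $\beta\asymp\e^{d-4}$, the problem is subcritical exactly when $d<4$.

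In the critical dimension $d=4$ this scaling keeps $\beta$ fixed, and no power of $\e$ suppresses the nonlinear terms. There is also a topological obstacle. The analysis of \cite{CQS26} takes place while all angles remain in a small chart. At fixed $\beta$, monopoles have positive density, the action is not convex on typical configurations, and the angles keep winding around the circle. We call these windings \emph{phase slips}.

The earlier results at fixed coupling that we know of concern the measure. Following the work of Gross \cite{Gro83} in $d=3$, Driver \cite{Dri87} proved that in $d=4$ the current $\dd^*h'(\dd\theta)$ has a Gaussian limit at a single time. A Coulomb phase at large $\beta$ was established by Guth \cite{Gut80} and Fr\"ohlich and Spencer \cite{FS82} for the Villain action, and by King \cite{Kin86} for the Wilson action. For the related gradient interface models, Naddaf and Spencer \cite{NS97} and Giacomin, Olla and Spohn \cite{GOS01} obtained the static and dynamic limits by homogenizing the Helffer--Sj\"ostrand operator \cite{HS94}. Their arguments need uniform convexity. The recent static result \cite{BCS26} covers mixtures of uniformly convex potentials. It requires $V'(x)\ge cx$ for $x\ge0$, which fails for periodic potentials.

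We obtain the space-time scaling limit of \eqref{e:SDE} in equilibrium at \emph{every} coupling (Theorem~\ref{thm:main}), and we describe it quantitatively at weak coupling (Theorem~\ref{thm:weak}). The proofs rest on two arguments.

The first dispenses with convexity. The Helffer--Sj\"ostrand operator is a Witten Laplacian \cite{Sjo96}, so it is nonnegative for any action. Its Bloch fibers $\cA(k)$ therefore form a nonnegative analytic family with bounded derivatives. We show that this alone forces $e^{-t\cA(\e k)/\e^2}$ to converge strongly, with no ellipticity or spectral gap. Strong convergence gives a law of large numbers for martingale brackets, and hence Gaussianity. The limiting operator is an analogue of the spectral germ of Birman and Suslina \cite{BS04}, who assume an isolated threshold eigenvalue. The correctors are of Kipnis--Varadhan type \cite{KV86}, and the fibration over the probability space is the one used for random operators, for instance in \cite{DS20}.

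The second argument bounds the stiffness from below in $d\ge4$. We add Gaussian noise to the dual integer field and apply the Cram\'er--Rao inequality. Dobrushin's condition makes the Fisher information local, and the gauge invariance of the dual field makes it massless. Gaussian smoothing of integer fields is a familiar first step in renormalization arguments \cite{BPR24}. Here it is the only step needed.

\section{Main results}

\subsection{Notation}

Let $d\ge2$, and let $\sC_j$ be the set of positively oriented $j$-cells of $\Z^d$. A $j$-form is a function on $\sC_j$. We write $\dd$ for the coboundary, $\dd^*$ for its $\ell^2$ adjoint, and $m(c)$ for the midpoint of a cell $c$. The edge from $x$ to $x+e_i$ is $(x,i)$, and $p_{ij}$ is the plaquette at the origin spanned by $e_i,e_j$. Set
\[
J(p)=h'(\dd\theta(p)),\qquad h''(p)=h''(\dd\theta(p)).
\]
Then $\nabla H=\dd^*J$, and the Hessian of $H$ is $K=\dd^*h''\dd$.

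Throughout, $\mu$ is a Gibbs measure for $H$ on $(\R/2\pi\Z)^{\sC_1}$ which is invariant and ergodic under the translations $\tau_x$. We call $\mu$ \emph{symmetric} if it is also invariant under reflections and permutations of the coordinates. Let $\kappa$ be the diagonal matrix on $\Lambda^2\R^d$ with entries $\E_\mu h''(p_{ij})$.

Let $(\theta_t)_{t\in\R}$ be the stationary solution of \eqref{e:SDE} with marginal $\mu$. We lift each coordinate continuously in time, so that $\theta_t-\theta_0$ is a real $1$-form. For $f\in C_c^\infty(\R^d;\R^d)$, put $f^\e(x,i)=\e^{d/2}f_i(\e\, m(x,i))$ and
\begin{equation}\label{e:fields}
\Theta^\e_t(f)=\e\,\ip{\theta_{t/\e^2}-\theta_0}{f^\e},\qquad
J^\e_t(f)=\e^{-1}\ip{J(\theta_{t/\e^2})}{\dd f^\e}.
\end{equation}
Both are invariant under time-independent gauge transformations. In $d=4$, $\Theta^\e$ is the increment of the field $\theta/\e$, which is the normalization of \cite{CQS26} up to factors of $2$ in the conventions for $\beta$ and time.

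\subsection{Main theorems}

Suppose that $\cH$ is a real Hilbert space containing $\R^d$, and that $D_{ij}$ are bounded symmetric operators on $\cH$ with $D(k)=\sum_{i,j}k_ik_jD_{ij}\ge0$ for all $k\in\R^d$. Let $\bD=-\sum D_{ij}\partial_i\partial_j$, and let $W$ be a two-sided cylindrical Wiener process on $L^2(\R^d;\cH)$. The equilibrium increments $\mathsf A_t-\mathsf A_0$ of the system of stochastic heat equations
\begin{equation}\label{e:SHE}
\partial_t\mathsf A=\sum_{i,j}D_{ij}\partial_i\partial_j\mathsf A+\sqrt2\,\dot W,
\end{equation}
tested against an $\R^d$-valued $f$, are
\begin{equation}\label{e:limit}
\Theta_t(f)=\sqrt2\int_{-\infty}^t\big\langle(e^{-(t-u)\bD}-\one_{u<0}\,e^{u\bD})f,\,dW_u\big\rangle,\qquad t\ge0.
\end{equation}

\begin{theorem}\label{thm:main}
For every $h$ and $\mu$ as above, there exist such $\cH$ and $D$, and a symmetric matrix $\rho\le\kappa$ on $\Lambda^2\R^d$, for which the following hold.
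\begin{enumerate}
\item[(i)] As $\e\to0$, $\Theta^\e$ converges in law to $\Theta$ in $C([0,\infty);H^{-r}_{\rm loc})$ for every $r>d/2$.
\item[(ii)] Jointly with {\rm(i)}, the finite-dimensional distributions of $J^\e$ converge to those of
\[
J_t(f)=\sqrt2\int_{-\infty}^t\ip{\bD e^{-(t-u)\bD}f}{dW_u}+\zeta_t\big((\kappa-\rho)^{1/2}\dd f\big).
\]
Here the $\zeta_t$ are spatial white noises on $2$-forms, independent of $W$ and independent for distinct $t$.
\item[(iii)] For $k,v\in\R^d$, one has $\ip v{D(k)v}=\ip{k\wedge v}{\rho\,(k\wedge v)}$. If $\mu$ is symmetric, then $\kappa$ and $\rho$ are scalars and $0\le\rho\le\kappa$.
\item[(iv)] For all $f$ and $t\ge0$, one has $\E\,\Theta_t(f)^2\ge2t\,e^{-2(d-1)\osc h}\|f\|_{L^2}^2$.
\end{enumerate}
\end{theorem}

We call $\rho$ the \emph{stiffness}. It is given by the variational formula \eqref{e:rho}, and $\cH$ and $D$ are defined in Section~\ref{sec:eff}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:conv}, together with the following consequence for perturbed initial data.

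\begin{corollary}\label{cor:shift}
Let $g\in C_c^\infty(\R^d;\R^d)$, and start \eqref{e:SDE} from $\theta+\e^{-1}g^\e$ with $\theta\sim\mu$. Then $\Theta^\e$ converges in law to the process $\Theta_t(f)+\ip{(e^{-t\bD}-1)g}f$.
\end{corollary}

Suppose that $\mu$ is symmetric. If $\rho=0$, then $\bD f=0$, so $\Theta$ is a Brownian motion and $J$ is white in time. This is the case whenever the dynamics has a spectral gap. If $\rho>0$, then for $\dd f\neq0$,
\[
\E J_t(f)J_0(f)=\ip f{\bD e^{-t\bD}f}>0\qquad\text{for all }t>0,
\]
so the dynamical exponent equals $2$. Our second theorem shows that this case occurs.

For the Wilson and Villain models we take $\mu$ to be the infinite volume limit with zero boundary condition. It is ergodic and symmetric by Lemma~\ref{lem:state}. Let $\Theta^{\rm M}$ be defined by \eqref{e:limit} with $\bD$ replaced by $\rho\,\dd^*\dd$ and with the same $W$. It consists of the equilibrium increments of the stochastic Maxwell equation
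\begin{equation}\label{e:Maxwell}
\partial_t\mathsf A=-\rho\,\dd^*\dd\mathsf A+\sqrt2\,\dot W
\end{equation}
for a $1$-form $\mathsf A$, driven by the $\R^d$-component of $W$. Adding the DeTurck term $-\rho\,\dd\dd^*\mathsf A$ turns \eqref{e:Maxwell} into the $1$-form stochastic heat equation.

\begin{theorem}\label{thm:weak}
Let $d\ge4$. There exist $\beta_0,C,c>0$, depending only on $d$, with the following property. Let $\beta\ge\beta_0$, and set
\[
\eta^2=C\beta^{-1}(\log\beta)^{d+2}\ \text{ (Wilson)},\qquad \eta=e^{-c\beta}\ \text{ (Villain)}.
\]
Then $(1-\eta^2)\beta\le\rho\le\kappa\le\beta$. Moreover, for all $f$ and all $t>0$,
\begin{align}
\E|\Theta_t(f)-\Theta^{\rm M}_t(f)|^2&\le2\eta^2t\,\|f\|_{L^2}^2,\label{e:close1}\\
\big|\E J_t(f)J_0(f)-\rho\ip{\dd f}{e^{\rho t\Delta}\dd f}\big|&\le\eta\rho\,\|\dd f\|_{L^2}^2.\label{e:close2}
\end{align}
\end{theorem}

The proof is given at the end of Section~\ref{sec:weak}.

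\begin{remark}
Let $f\ne0$ be divergence free. For an equation of the form \eqref{e:Maxwell}, with any positive constants in front of the drift and the noise, the increment tested against $f$ has variance $o(t)$ as $t\to\infty$. By Theorem~\ref{thm:main}(iv), $\Theta$ is never of this form. So the direct analogue of the theorem of \cite{CQS26} is false for the lifted field at fixed coupling, and \eqref{e:close1} cannot hold with $\eta$ smaller than $e^{-C\beta}$. The extra term is the Brownian motion coming from $\ker\bD$, and the proof traces it to phase slips.
\end{remark}

\begin{remark}
Our results are in infinite volume, and in equilibrium up to Corollary~\ref{cor:shift}. For the Wilson and Villain models at large $\beta$, we expect $\Theta$ to be exactly one Maxwell mode plus an independent Brownian motion. We do not prove this: Theorem~\ref{thm:weak} only bounds the contribution of any other modes. For general $h$ we expect several modes to be needed. Heuristically, $h(\alpha)=-\beta\cos\alpha-\beta'\cos N\alpha$ with $N$ and $\beta'$ large can carry a second photon, that of the Coulomb phase of $\Z_N$ gauge theory.
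\end{remark}

\section{Derivation of the martingale representation}

A \emph{cylinder function} is a smooth function of finitely many angles. A \emph{cylinder field} is a family $X=(X_e)_{e\in\sC_1}$ of cylinder functions, only finitely many of them nonzero. Define
\[
\cL=\sum_e(\partial_e^2-\partial_eH\,\partial_e),\qquad
\delta X=\sum_e(X_e\,\partial_eH-\partial_eX_e).
\]
The DLR equations give $\E_\mu[F\,\delta X]=\E_\mu\ip{\nabla F}X$, and $\cL=-\delta\nabla$. The first lemma is standard; see \cite{HS81} for these diffusions.

\begin{lemma}\label{lem:core}
The operator $\cL$ is essentially self-adjoint on cylinder functions in $L^2(\mu)$. The process \eqref{e:SDE} is reversible with respect to $\mu$, with semigroup $P_t=e^{t\cL}$.
\end{lemma}

\begin{proof}
The drift is smooth and of finite range, so \eqref{e:SDE} defines a Feller process whose generator extends $\cL$. Fix a cylinder function $F$ and a large box. Let $\cL'$ be the generator for the edges and plaquettes of that box, and let $u=(\lambda-\cL')^{-1}F$. Differentiating this equation and using the maximum principle gives
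\[
\lambda\|\partial_eu\|_\infty\le\|\partial_eF\|_\infty+C\sum_{e'\sim e}\|\partial_{e'}u\|_\infty,
\]
where $e'\sim e$ means that the two edges lie on a common plaquette. For large $\lambda$, $\|\partial_eu\|_\infty$ therefore decays exponentially away from the edges on which $F$ depends, uniformly in the box. Hence $(\cL-\cL')u\to0$ uniformly as the box grows. Thus $\lambda-\cL$ has dense range in the continuous functions. Since $\cL$ is symmetric and nonpositive in $L^2(\mu)$, the claims follow.
\end{proof}

Let $H^1=\Dom(-\cL)^{1/2}$. On $L^2(\mu;\ell^2(\sC_1))$, define the Helffer--Sj\"ostrand operator
\[
\cA=-\cL+K,
\]
where $\cL$ acts on each component. Since $K$ is bounded, $\cA$ is self-adjoint and the cylinder fields form a core.

\begin{lemma}\label{lem:HS}
For cylinder fields, $\ip X{\cA X}\ge\E_\mu(\delta X)^2\ge0$. For $F\in H^1$, one has $\nabla P_tF=e^{-t\cA}\nabla F$.
\end{lemma}

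\begin{proof}
Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:Bochner}
\E_\mu(\delta X)^2=\E_\mu\Big[\sum_{e,e'}\partial_eX_{e'}\,\partial_{e'}X_e+\ip X{KX}\Big]
\le\E_\mu\Big[\sum_e|\nabla X_e|^2+\ip X{KX}\Big],
\end{equation}
and the right-hand side is $\ip X{\cA X}$.

On cylinder functions $\nabla\cL=-\cA\nabla$, so by duality $\cL\delta X=-\delta\cA X$ on cylinder fields. For $u=(\lambda-\cL)^{-1}F$ this gives
\[
\ip{\nabla u}{(\lambda+\cA)X}=\ip u{(\lambda-\cL)\delta X}=\ip{\nabla F}X.
\]
As cylinder fields form a core, $\nabla u=(\lambda+\cA)^{-1}\nabla F$. Euler's formula for the exponential yields the claim.
\end{proof}

Write $\cA_\e=\e^{-2}\cA$ and $B^\e_u=\e B_{u/\e^2}$. In the stochastic integrals below, the integrand at time $u$ is evaluated at $\theta_{u/\e^2}$.

\begin{lemma}\label{lem:mart}
For $t\ge0$ and $T\ge1$,
\begin{align}
J_t^\e(f)&=\sqrt2\int_{-T}^t\ip{\cA_\e e^{-(t-u)\cA_\e}f^\e}{dB^\e_u}+R_1,\label{e:martJ}\\
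\Theta_t^\e(f)&=\sqrt2\int_{-T}^t\ip{(e^{-(t-u)\cA_\e}-\one_{u<0}\,e^{u\cA_\e})f^\e}{dB_u^\e}+R_2,\label{e:martT}
\end{align}
where $\|R_1\|_{L^2}\le T^{-1/2}\|f^\e\|$ and $\|R_2\|_{L^2}\le t\,T^{-1/2}\|f^\e\|$.
\end{lemma}

\begin{proof}
Regard $a=f^\e$ as a deterministic cylinder field. Then $\delta a=\ip J{\dd a}$ and $\nabla\delta a=Ka=\cA a$. By Lemma~\ref{lem:core} and stationarity, It\^o's formula extends to $\Dom\cL$. Applying it to $u\mapsto P_{t-u}\delta a(\theta_u)$ and using Lemma~\ref{lem:HS}, we get
\[
\delta a(\theta_t)=P_{t+T}\delta a(\theta_{-T})+\sqrt2\int_{-T}^t\ip{(\cA e^{-(t-u)\cA}a)(\theta_u)}{dB_u}.
\]
Moreover $\|P_T\delta a\|^2=\ip a{\nabla P_{2T}\delta a}=\ip a{\cA e^{-2T\cA}a}\le\|a\|^2/T$. Rescaling time gives \eqref{e:martJ}. Finally,
\[
\Theta^\e_t(f)=\sqrt2\ip{B_t^\e-B_0^\e}{f^\e}-\int_0^tJ^\e_u(f)\,du,
\]
so \eqref{e:martT} follows from the stochastic Fubini theorem.
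\end{proof}

\section{Bloch waves}

\subsection{The fibered operator}

Let $\cV=L^2(\mu;\C^d)$. The Bloch transform
\[
\widehat X_i(k)=\sum_{x\in\Z^d}e^{-\mathrm ik\cdot m(x,i)}\,\tau_{-x}X_{(x,i)}
\]
is unitary from $L^2(\mu;\ell^2(\sC_1))$ onto $L^2([-\pi,\pi]^d,(2\pi)^{-d}dk;\cV)$. We transform $2$-forms in the same way. Then $\dd$ becomes
\[
(\dd(k)V)_{ij}=(e^{\mathrm ik_i/2}\tau_{e_i}-e^{-\mathrm ik_i/2})V_j-(e^{\mathrm ik_j/2}\tau_{e_j}-e^{-\mathrm ik_j/2})V_i,
\]
and $h''$ becomes multiplication of the $(i,j)$ component by $h''(p_{ij})$. Since $\cL$ commutes with translations, $\cA$ is the direct integral of
\[
\cA(k)=-\cL+\dd(k)^*h''\dd(k).
\]
By Lemma~\ref{lem:HS}, $\cA(k)\ge0$ for almost every $k\in[-\pi,\pi]^d$, and by norm continuity of the second term this holds for every such $k$. Taylor expansion gives, in operator norm,
\begin{equation}\label{e:Taylor}
\cA(k)=\cA(0)+K_1(k)+K_2(k)+O(|k|^3),
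\end{equation}
where $K_j$ is homogeneous of degree $j$ and $\|K_j(k)\|\le C_d\|h''\|_\infty|k|^j$.

\subsection{Nonnegative families of operators}

The next lemma replaces uniform ellipticity. It is essential that positivity is assumed for both signs of $\e$.

\begin{lemma}\label{lem:germ}
Let $A\ge0$ be self-adjoint, and let $\Pi$ be the orthogonal projection onto $\ker A$. Let $K_1,K_2,R_\e$ be bounded and self-adjoint, with $\|R_\e\|=O(|\e|^3)$. Suppose that
\[
A_\e=A+\e K_1+\e^2K_2+R_\e\ge0\qquad\text{for all small }\e\in\R.
\]
Then there is a unique linear map $Y\colon\ker A\to(\ker A)^\perp$ with $K_1v=A^{1/2}Yv$. It satisfies $\|Y\|^2\le\|K_2\|$. The operator $D=\Pi K_2\Pi-Y^*Y$ on $\ker A$ is nonnegative, and for every continuous $\chi$ on $[0,\infty)$ that vanishes at infinity,
\[
\chi(\e^{-2}A_\e)\to\chi(D)\Pi\qquad\text{strongly as }\e\to0.
\]
\end{lemma}

\begin{proof}
Let $v\in\ker A$ and $z\in\Dom A^{1/2}$. Positivity of the form of $A_\e$ at $v+\e z$ reads
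\[
\e\ip v{K_1v}+\e^2\big(\|A^{1/2}z\|^2+2\operatorname{Re}\ip z{K_1v}+\ip v{K_2v}\big)+O(|\e|^3)\ge0.
\]
Both signs of $\e$ are allowed, so $\ip v{K_1v}=0$ and the bracket is nonnegative. Optimizing over multiples of $z$ gives $|\ip z{K_1v}|^2\le\ip v{K_2v}\|A^{1/2}z\|^2$. The Riesz theorem now yields $Yv$, with $\|Yv\|^2\le\ip v{K_2v}$. In particular $D\ge0$.

Fix $\lambda>0$ and a vector $f$, and let $u_\e=(\lambda+\e^{-2}A_\e)^{-1}f$. Then $\|u_\e\|$ and $\e^{-2}\ip{u_\e}{A_\e u_\e}$ are bounded. Since $0\le A_{2\e}=2A_\e-A+O(\e^2)$, the vectors $\e^{-1}A^{1/2}u_\e$ are bounded too. Along a subsequence, therefore,
\[
u_\e\rightharpoonup v\in\ker A,\qquad \e^{-1}A^{1/2}u_\e\rightharpoonup y\in(\ker A)^\perp.
\]
For $z\in\Dom A^{1/2}$, the equation for $u_\e$ is
\[
\lambda\ip z{u_\e}+\e^{-2}\ip{A^{1/2}z}{A^{1/2}u_\e}+\e^{-1}\ip{K_1z}{u_\e}+\ip z{K_2u_\e}=\ip zf+O(\e).
\]
Multiplying by $\e$ and passing to the limit gives $\ip{A^{1/2}z}{y+Yv}=0$, so $y=-Yv$. For $z\in\ker A$, the second term vanishes, and the third equals $\ip{Yz}{\e^{-1}A^{1/2}u_\e}\to-\ip{Yz}{Yv}$. Hence $v=(\lambda+D)^{-1}\Pi f$, and the whole family converges weakly.

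The convex functions $\lambda\mapsto\ip f{u_\e}$ converge pointwise to the smooth function $\lambda\mapsto\ip fv$. So their derivatives $-\|u_\e\|^2$ converge to $-\|v\|^2$, and the convergence of $u_\e$ is strong. The Stone--Weierstrass theorem extends this from resolvents to all $\chi$.
\end{proof}

\subsection{The effective operator}\label{sec:eff}

For fixed $k\in\R^d$, apply Lemma~\ref{lem:germ} to $A_\e=\cA(\e k)$ and $A=\cA(0)$. It gives $Y(k)$, which is linear in $k$, and
\[
D(k)=\Pi K_2(k)\Pi-Y(k)^*Y(k)\ge0,
\]
which is quadratic in $k$. Complex conjugation maps $\cA(k)$ to $\cA(-k)$, so $D(k)$ is real. We let $\cH$ be the space of real elements of $\ker\cA(0)$. It contains the constant vectors $\R^d$.

Let $\dd_1(k)$ be the linear term of $\dd(k)$. For constant $v$ we have $\dd(k)v=\mathrm ik\wedge v+O(|k|^3)$. Therefore
\begin{equation}\label{e:const}
K_1(k)v=\mathrm i\,\dd(0)^*h''(k\wedge v),\qquad K_2(k)v=\dd_1(k)^*h''\dd_1(k)v,\qquad \dd_1(k)v=\mathrm ik\wedge v.
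\end{equation}
In particular, $\dd(0)^*h''F$ lies in the range of $A^{1/2}$ for $F=e_i\wedge e_j$, and so for every $F\in\Lambda^2\R^d$. Define $\rho$ by
\[
\ip F{(\kappa-\rho)F}=\|A^{-1/2}\dd(0)^*h''F\|^2.
\]
Writing this norm as a supremum, we obtain
\begin{equation}\label{e:rho}
\ip F{\rho F}=\inf_V\ \E_\mu\Big[\ip{F+\dd(0)V}{h''(F+\dd(0)V)}+\sum_i|\nabla V_i|^2\Big],
\end{equation}
where $V$ runs over $d$-tuples of real cylinder functions. By \eqref{e:const}, for $v\in\C^d$,
\begin{equation}\label{e:Yv}
\|Y(k)v\|^2=\ip{k\wedge v}{(\kappa-\rho)(k\wedge v)},\qquad\ip v{D(k)v}=\ip{k\wedge v}{\rho\,(k\wedge v)}.
\end{equation}

Formula \eqref{e:rho} is an infimum over the stationary fields $X_{(x,i)}=\tau_xV_i$, a class preserved by lattice symmetries. So if $\mu$ is symmetric, then $\kappa$ and $\rho$ are invariant under signed permutations of the coordinates. Sign changes force them to be diagonal, and permutations force them to be scalar. This proves Theorem~\ref{thm:main}(iii).

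\subsection{Two-scale approximation}

For $F\in L^2(\R^d;\cV)$ with Fourier transform $\widehat F$, define $\cE_\e F\in L^2(\mu;\ell^2(\sC_1))$ by
\[
\widehat{\cE_\e F}(\e k)=\e^{-d/2}\widehat F(k),\qquad\e k\in[-\pi,\pi]^d.
\]
The map $\cE_\e$ is a contraction and preserves real elements. Let $F=\phi V$ with $\phi\in C_c^\infty(\R^d)$ and $V\in\cV$. By Poisson summation,
\begin{equation}\label{e:Poisson}
\cE_\e F=\big(\e^{d/2}\phi(\e\,m(x,i))\,\tau_xV_i\big)_{(x,i)}+O(\e^N)\qquad\text{for every }N.
\end{equation}
In particular $f^\e=\cE_\e f+O(\e^N)$. Let $\mathbf K_1$ be the Fourier multiplier with symbol $K_1(k)$.

\begin{proposition}\label{prop:two}
The following hold as $\e\to0$.
\begin{enumerate}
\item[(a)] For $\chi$ as in Lemma~\ref{lem:germ}, $\|\chi(\cA_\e)f^\e-\cE_\e\chi(\bD)f\|\to0$.
\item[(b)] For fixed $u\ge0$, $\|\e^{-1}\cA e^{-u\cA}f^\e-\cE_\e e^{-uA}\mathbf K_1f\|\to0$.
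\item[(c)] For real $F,G\in L^2(\R^d;\cV)$, the random variable $\ip{\cE_\e F}{\cE_\e G}_{\ell^2}$ converges in $L^1(\mu)$ to the constant $\ip FG_{L^2(\R^d;\cV)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (b) we may replace $f^\e$ by $\cE_\e f$, because $\cA$ acts on deterministic fields as the bounded operator $K$. Part (a) then follows from Lemma~\ref{lem:germ} at each $k$ and dominated convergence. For (b), note that $A\widehat f(k)=0$, so \eqref{e:Taylor} gives $\e^{-1}\cA(\e k)\widehat f(k)\to K_1(k)\widehat f(k)$. Also $e^{-u\cA(\e k)}\to e^{-uA}$ in norm. Dominated convergence applies again.

In (c), the $L^1$ norm is at most $\|F\|\|G\|$. By density we may take $F=\phi V$ and $G=\phi'V'$. By \eqref{e:Poisson}, the random variable is then $\e^d\sum_{x,i}(\phi\phi')(\e\,m(x,i))\,\tau_x(V_iV_i')+o(1)$. The claim follows from the $L^1$ ergodic theorem.
\end{proof}

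\section{Convergence of the dynamics}\label{sec:conv}

We begin with the bound that gives tightness. It is the forward-backward argument of Lyons and Zheng \cite{LZ88}.

\begin{lemma}\label{lem:tight}
For $q\ge2$, one has $\|\Theta^\e_t(f)-\Theta^\e_u(f)\|_{L^q}\le C_q|t-u|^{1/2}\|f^\e\|$. The family $(\Theta^\e)_{\e\le1}$ is tight in $C([0,\infty);H^{-r}_{\rm loc})$ for $r>d/2$.
\end{lemma}

\begin{proof}
The variable $N=\Theta^\e_t(f)-\Theta^\e_u(f)+\int_u^tJ^\e_v(f)\,dv$ is a centered Gaussian with variance $2|t-u|\|f^\e\|^2$. Let $N'$ be the same functional of the path reversed on $[u,t]$. By reversibility, $N'$ has the law of $N$. Reversal changes the sign of the increment and preserves the integral, so the increment equals $(N-N')/2$. This proves the bound.

Apply it to the real and imaginary parts of $\phi(x)e^{\mathrm ik\cdot x}e_i$, for $\phi\in C_c^\infty$. Their discretizations are bounded in $\ell^2$, uniformly in $k$ and $\e$. Minkowski's inequality gives $\E\|\phi(\Theta_t^\e-\Theta_u^\e)\|_{H^{-r}}^q\le C|t-u|^{q/2}$ for every $r>d/2$. Kolmogorov's criterion and Rellich's theorem give tightness.
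\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) was proved in Section~\ref{sec:eff}.

\emph{Step 1: separation of time scales.} Fix a small $\sigma>0$ and a large $U$. Split the integral in \eqref{e:martJ} into a slow part on $[-T,t-\sigma]$, an intermediate part on $[t-\sigma,t-U\e^2]$, and a fast part on $[t-U\e^2,t]$. These are orthogonal to each other and to $R_1$. The total variance is
\[
\E J^\e_t(f)^2=\e^{-2}\,\E_\mu\ip{\dd f^\e}{h''\dd f^\e}\to\ip{\dd f}{\kappa\,\dd f}.
\]
The slow part and $R_1$ add up to $\e^{-1}P_{\sigma/\e^2}\delta f^\e$ at time $(t-\sigma)/\e^2$. By Proposition~\ref{prop:two}, its variance satisfies
\[
\ip{f^\e}{\cA_\e e^{-2\sigma\cA_\e}f^\e}\xrightarrow[\e\to0]{}\ip f{\bD e^{-2\sigma\bD}f}\xrightarrow[\sigma\to0]{}\ip{\dd f}{\rho\,\dd f}.
\]
For the fast part, Proposition~\ref{prop:two}(b), the identity $K_1v=A^{1/2}Yv$ and \eqref{e:Yv} show that the variance satisfies
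\[
2\int_0^U\|\e^{-1}\cA e^{-u\cA}f^\e\|^2du\xrightarrow[\e\to0]{}2\int_0^U\|e^{-uA}\mathbf K_1f\|^2du\xrightarrow[U\to\infty]{}\ip{\dd f}{(\kappa-\rho)\dd f}.
\]
The two limits exhaust the total variance. Hence the intermediate part tends to zero in $L^2$ when $\e\to0$, and then $\sigma\to0$ and $U\to\infty$.

\emph{Step 2: Gaussianity.} Consider a linear combination $\sum_j\big(\Theta^\e_{t_j}(f_j)+J^\e_{t_j}(g_j)\big)$ with distinct $t_j$. Insert Lemma~\ref{lem:mart}, and discard the remainders and the intermediate parts. What is left is the terminal value of a continuous martingale started from zero at time $-T$. We compute its bracket.

Consider first the integrands in \eqref{e:martT} and those of the slow parts. They have the form $\chi_u(\cA_\e)f^\e$, with $\chi_u$ bounded uniformly in $u$, and $\chi_u$ vanishes at infinity for almost every $u$. By Proposition~\ref{prop:two}(a),(c), stationarity and dominated convergence in $u$, their mutual brackets converge in $L^1$. The limits are the deterministic brackets obtained by replacing $(\cA_\e,f^\e,B^\e)$ with $(\bD,f,W)$.

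By Proposition~\ref{prop:two}(b),(c), the bracket of the $j$-th fast part converges in $L^1$ to $2\int_0^U\|e^{-uA}\mathbf K_1g_j\|^2du$. For small $\e$, distinct fast parts live on disjoint time intervals. The bracket of a fast part with any of the other terms is $O(\e)$ in $L^1$, by the Cauchy--Schwarz inequality on an interval of length $U\e^2$.

So the total bracket converges in $L^1$ to a constant. By the martingale central limit theorem, the terminal value converges in law to a centered Gaussian with that variance. Now let $T,U\to\infty$ and $\sigma\to0$. The discarded terms vanish by Lemma~\ref{lem:mart} and Step 1, and the variance converges to that of $\sum_j(\Theta_{t_j}(f_j)+J_{t_j}(g_j))$. Together with Lemma~\ref{lem:tight}, this proves (i) and (ii).

\emph{Step 3: phase slips.} Let $H_e$ be the sum of the $2(d-1)$ terms of $H$ that contain $e$, and set
\[
N_e=e^{H_e}\cdot\frac1{2\pi}\int_0^{2\pi}e^{-H_e}\,d\theta(e).
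\]
The vector field $N_e\partial_e$ turns $\theta(e)$ around the circle while preserving $\mu$, since $\partial_eN_e=N_e\partial_eH$. Also $\E_\mu N_e=1$ and $0<N_e\le M:=e^{2(d-1)\osc h}$.

Let $a=f^\e$ and $X_e=a(e)N_e$. Then $\delta X=0$ and $\|X\|^2\le M\|a\|^2$. By Lemma~\ref{lem:HS}, $a-e^{-t\cA}a=\int_0^t\nabla P_u\delta a\,du$, which is orthogonal to $X$. Therefore $\ip X{e^{-t\cA}a}=\|a\|^2$, and so $\|e^{-t\cA}a\|^2\ge\|a\|^2/M$ for all $t$. By Proposition~\ref{prop:two}, $\|e^{-t\bD}f\|^2\ge\|f\|^2/M$. Part (iv) follows from the It\^o isometry applied to the part $0<u<t$ of \eqref{e:limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
Let $b=\e^{-1}g^\e$. The shifted initial law has density $e^{H(\theta)-H(\theta-b)}$ with respect to $\mu$. Since $\sum_p|\dd b(p)|^3=O(\e^{d/2})$, Taylor's formula and the ergodic theorem show that its logarithm is $J_0^\e(g)-\frac12\ip{\dd g}{\kappa\,\dd g}+o(1)$ in probability. The limit $J_0(g)$ is Gaussian with variance $\ip{\dd g}{\kappa\,\dd g}$. By Le Cam's third lemma, the limit of $\Theta^\e_t(f)$ is shifted by $\E\,\Theta_t(f)J_0(g)=\ip{(e^{-t\bD}-1)f}g$.
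\end{proof}

\section{Weak coupling}\label{sec:weak}

In this section $d\ge4$ and $h$ is the Wilson or Villain action. The constants $c,C$, and those implicit in $\lesssim$, depend only on $d$ and on the order of any moment involved.

For a box $\Lambda$, let $\sC_j^\Lambda$ be the set of $j$-cells of $\Lambda$ not contained in $\partial\Lambda$. A form on $\Lambda$ is a function on $\sC_j^\Lambda$, and $\dd^*$ now denotes the adjoint of $\dd$ on such forms. The complex defined by $\dd^*$ computes the relative homology of $(\Lambda,\partial\Lambda)$. It is therefore exact, over $\Z$ and over $\R$, in degrees below $d$. Let $\mu_\Lambda$ be the Gibbs measure with $\theta=0$ outside $\sC_1^\Lambda$.

\subsection{The Gibbs state}

The following argument is due to Ginibre \cite{Gin70} and Messager, Miracle-Sol\'e and Pfister \cite{MMP78}.

\begin{lemma}\label{lem:state}
As $\Lambda\uparrow\Z^d$ along any sequence of boxes, $\mu_\Lambda$ converges to an ergodic and symmetric Gibbs measure $\mu$.
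\end{lemma}

\begin{proof}
For both actions, $e^{-h(u+v)-h(u-v)}=\sum_jw_j(u)w_j(v)$ with real functions $w_j$. For the Wilson action, expand $e^{2\beta\cos u\cos v}$. For the Villain action, take $w_j(u)=\sum_{l\in j+2\Z}e^{-\beta(u+\pi l)^2}$ with $j=0,1$.

Let $\mu_\Lambda^\omega$ have an arbitrary boundary condition, which adds a phase $\omega_p$ to each $\dd\theta(p)$. In $\mu^\omega_\Lambda\otimes\mu_\Lambda$, substitute $\theta=\theta^++\theta^-$ and $\theta'=\theta^+-\theta^-$. The weight of $p$ factorizes as above, with $u=\dd\theta^+(p)+\omega_p/2$ and $v=\dd\theta^-(p)+\omega_p/2$. For an integer $1$-form $\ell$ on $\Lambda$ and $\alpha\in\R$,
\[
\cos\ip\ell{\theta'}-\cos(\ip\ell\theta+\alpha)=2\sin(\ip\ell{\theta^+}+\alpha/2)\sin(\ip\ell{\theta^-}+\alpha/2).
\]
The expectation of the left-hand side is thus a sum of squares. Hence $|\mu_\Lambda^\omega(e^{\mathrm i\ip\ell\theta})|\le\mu_\Lambda(e^{\mathrm i\ip\ell\theta})$.

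By the DLR equations, the right-hand side decreases in $\Lambda$. So the limit $\mu$ exists and has all lattice symmetries. Every Gibbs measure $\nu$ satisfies $|\nu(e^{\mathrm i\ip\ell\theta})|\le\mu(e^{\mathrm i\ip\ell\theta})$. Therefore $\mu$ is extremal, and hence ergodic.
\end{proof}

\subsection{The smoothed dual field}

Write $e^{-h(\alpha)}\propto\sum_ne^{-U(n)+\mathrm in\alpha}$. Then $U(n)=n^2/(2\beta)$ for the Villain action, and $U(n)=-\log I_n(\beta)$ for the Wilson action, where $I_n$ is the modified Bessel function. In both cases
\begin{equation}\label{e:U}
0\le U(n+1)-2U(n)+U(n-1)\le2/\beta.
\end{equation}
For the Wilson action this follows from Amos's bounds \cite{Amo74},
\[
\arsinh(n/\beta)\le\log\frac{I_n(\beta)}{I_{n+1}(\beta)}\le\arsinh((n+1)/\beta),\qquad n\ge0,
\]
which extend to all $n\in\Z$ because $I_{-n}=I_n$.

Let $\pi(n)\propto\prod_pe^{-U(n(p))}$ be the dual law, on integer $2$-forms $n$ on $\Lambda$ with $\dd^*n=0$. Fourier expansion gives, for any $2$-form $f$,
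\begin{equation}\label{e:dual}
\E_\pi e^{\mathrm i\ip nf}=\E_{\mu_\Lambda}\exp\sum_p\big(h(\dd\theta(p))-h(\dd\theta(p)+f(p))\big).
\end{equation}
The second order terms give $\E_\pi\ip nf^2=\E_{\mu_\Lambda}[\ip f{h''f}-\ip Jf^2]$. Let $X$ be a cylinder field that involves only edges in $\sC_1^\Lambda$. Expand $\E_{\mu_\Lambda}(\ip Jf+\delta X)^2\ge0$, integrate the cross term by parts, and use \eqref{e:Bochner} for $\mu_\Lambda$. This yields
\begin{equation}\label{e:upper}
\E_\pi\ip nf^2\le\E_{\mu_\Lambda}\Big[\ip{f+\dd X}{h''(f+\dd X)}+\sum_e|\nabla X_e|^2\Big].
\end{equation}
In view of \eqref{e:rho}, we need a lower bound on the left-hand side.

Let $s=\gamma\beta$, where $\gamma>0$ is a small constant depending only on $d$. Let $\xi$ be a $3$-form on $\Lambda$ with independent $N(0,s)$ entries, independent of $n$, and set
\[
G=n+\dd^*\xi.
\]
For a real $3$-form $\varphi$, let $\nu_\varphi$ be the probability measure on pairs $(z,w)\in\Z^{\sC_3^\Lambda}\times[0,1)^{\sC_4^\Lambda}$ with density $e^{-\Phi}/Z(\varphi)$, where
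\[
\Phi(z,w)=\sum_pU(\dd^*z(p))+\frac1{2s}\|\varphi-z-\dd^*w\|^2.
\]

\begin{lemma}\label{lem:cond}
The function $Z(\varphi)$ depends only on $\dd^*\varphi$, and is proportional to the density of $G$ at $\dd^*\varphi$. Given $G=\dd^*\varphi$, the pair $(n,\xi)$ has the law of $(\dd^*z,\varphi-z-\dd^*w)$ under $\nu_\varphi$.
\end{lemma}

\begin{proof}
The condition $G=\dd^*\varphi$ says that $y=\varphi-\xi$ satisfies $\dd^*y=n$. So the density of $G$ is, up to a constant, the integral of $\pi(\dd^*y)e^{-\|\varphi-y\|^2/2s}$ against Haar measure on the closed group $\{y:\dd^*y\text{ is integer}\}$. The normalized integrand is the conditional law of $y$.

By exactness in degrees $2$ and $3$, this group equals $\Z^{\sC_3^\Lambda}+\dd^*\R^{\sC_4^\Lambda}$. The map $(z,w)\mapsto z+\dd^*w$ sends counting measure times Lebesgue measure on $[0,1)^{\sC_4^\Lambda}$ to a locally finite measure on the group. This image is translation invariant, since the integer part of a shift of $w$ can be absorbed into $z$. It is therefore a Haar measure.
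\end{proof}

Let $\Sigma_\varphi$ be the covariance matrix of $\xi$ under $\nu_\varphi$, and let $\E$ denote expectation over $(n,\xi)$. The Fisher information of $G$ is the matrix on $3$-forms
\[
\cI=\E[\nabla\log Z\otimes\nabla\log Z]=-\E[\nabla^2\log Z]=s^{-1}-s^{-2}\,\E\Sigma_\varphi.
\]
It is nonnegative. Since $Z$ depends only on $\dd^*\varphi$, it satisfies $\cI\dd^*w=0$ for every $4$-form $w$. For a $3$-form $\psi$, the score $S=-\ip\psi{\nabla\log Z}$ satisfies $\E[S\ip Gf]=\ip\psi{\dd f}$. Expanding $\E(\ip Gf-S)^2\ge0$ gives the Cram\'er--Rao inequality
\begin{equation}\label{e:CR}
\E_\pi\ip nf^2+s\|\dd f\|^2=\E\ip Gf^2\ge2\ip\psi{\dd f}-\ip\psi{\cI\psi}.
\end{equation}

\subsection{Estimates on the Fisher information}

We use F\"ollmer's covariance estimate \cite{Fol82} in the following form. Consider a finite system of spins with values in metric spaces. Suppose that changing spin $j$ by a distance $t$ moves the conditional law of spin $i$ by at most $c_{ij}t$ in the Wasserstein distance $W_1$, where $(c_{ij})$ is symmetric with row sums at most $\frac12$. Suppose also that two conditionally independent samples of any one spin have mean square distance at most $\sigma^2$. Then
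\[
|\Cov(F,F')|\le\sigma^2\sum_{i,j}\mathrm{Lip}_i(F)\Big(\sum_{l\ge0}c^l\Big)_{ij}\mathrm{Lip}_j(F').
\]

\begin{lemma}\label{lem:decay}
If $\gamma$ is small and $\beta$ is large, then $|\Sigma_\varphi(q,q')|\lesssim\beta e^{-c|m(q)-m(q')|}$ for all $3$-cells $q,q'$, uniformly in $\varphi$ and $\Lambda$.
\end{lemma}

\begin{proof}
We use two facts about one-dimensional laws. First, suppose that a law on $\Z$ has a potential with second differences at least $1/s$, where $s\ge1$. Then its variance is $\lesssim s$. Indeed, at distance $j$ from the mode on either side, its weights are $e^{-j(j-1)/2s}$ times a nonincreasing function of $j$.

Second, changing a potential by an $L$-Lipschitz function moves the law, in $W_1$, by at most $L$ times the largest variance along the linear interpolation. This follows by differentiating along the interpolation, because $|\Cov(F,F')|\le\mathrm{Lip}(F)\mathrm{Lip}(F')\Var$.

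By \eqref{e:U}, the first fact applies to the conditional law of each $z(q)$ and to interpolations between such laws. Each $w(b)$ has variance at most $1$. Give the $z$-spins the metric $|z-z'|/\sqrt s$, and the $w$-spins the usual metric. Then $\sigma^2\lesssim1$.

A unit change of a neighboring $z$-spin changes the potential of $z(q)$ by a $2/\beta$-Lipschitz function, by \eqref{e:U}. For any other pair of interacting spins, a Euclidean change of size $t$ changes the potential by a function with Lipschitz constant $\lesssim t/s$. In the chosen metrics, therefore,
\[
c_{zz}\lesssim s/\beta=\gamma,\qquad c_{zw},\,c_{wz}\lesssim s^{-1/2},\qquad c_{ww}\lesssim s^{-1}.
\]
Each spin interacts with a bounded number of nearby spins. So the row sums are at most $\frac12$ for small $\gamma$ and large $\beta$, and $\sum_lc^l$ decays exponentially. Finally, $\xi(q)$ is a local function with Lipschitz constants at most $\sqrt s$.
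\end{proof}

We now fix $\gamma$, also small enough that $\gamma\|\dd\dd^*\|_{\ell^\infty\to\ell^\infty}\le\frac12$. Set
\[
\eta_0=\beta^{-1}\ \text{ (Wilson)},\qquad\eta_0=e^{-c_0\beta}\ \text{ (Villain)},
\]
where $c_0>0$ is small. Let $\cI_0=\beta^{-1}\dd\dd^*(1+\gamma\,\dd\dd^*)^{-1}$.

\begin{lemma}\label{lem:Fisher}
For large $\beta$, uniformly in $\Lambda$,
\[
|(\cI-\cI_0)(q,q')|\lesssim\beta^{-1}\min\{\eta_0,\ e^{-c|m(q)-m(q')|}\}.
\]
\end{lemma}

\begin{proof}
The exponential bound follows from Lemma~\ref{lem:decay} and the Neumann series for $\cI_0$. For the other bound, let
\[
\mathsf M=s^{-1}+\beta^{-1}\dd\dd^*,\qquad Q=s^{-1}\xi-\beta^{-1}\dd n=\mathsf M\xi-\beta^{-1}\dd G,\qquad\bar\xi=\xi-\E[\xi\mid G].
\]
We claim the approximate integration by parts formula
\begin{equation}\label{e:IBP}
(\mathsf M\,\E\Sigma_\varphi)(q,q')=\E[Q(q)\bar\xi(q')]=\one_{q=q'}+O(\eta_0).
\end{equation}
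This suffices, because $\|\mathsf M^{-1}\|_{\ell^\infty\to\ell^\infty}\le2s$ and $\cI_0=s^{-1}-s^{-2}\mathsf M^{-1}$. The first equality in \eqref{e:IBP} is immediate. To prove the second we work under $\nu_\varphi$ and then average. Note that $\|\bar\xi(q')\|_{L^2}\le\sqrt s$.

\emph{Villain action.} Given all other spins, $z(q)$ is a discrete Gaussian with some center $y$ and precision $\varsigma\asymp\beta^{-1}$, and $Q(q)=-\varsigma(z(q)-y)$. By Poisson summation, uniformly in $y$, its conditional mean is $y+O(e^{-c\beta})$ and its conditional variance is $\varsigma^{-1}(1+O(e^{-c\beta}))$. The variable $\bar\xi(q')+\one_{q=q'}z(q)$ does not depend on $z(q)$. This gives \eqref{e:IBP}.

\emph{Wilson action.} Let $r_\pm=\exp(\Phi(z,w)-\Phi(z\pm\one_q,w))$. Shifting the sum over $z(q)$ gives $\E[r_\pm\bar\xi(q')]=\pm\one_{q=q'}$. It is therefore enough to show that
\begin{equation}\label{e:r}
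\|\tfrac12(r_+-r_-)-Q(q)\|_{L^2}\lesssim\beta^{-3/2}.
\end{equation}
With $\iota_p=\dd^*\one_q(p)\in\{\pm1\}$, we have
\[
r_\pm=e^{\pm\xi(q)/s-1/(2s)}\prod_{p}\frac{I_{n(p)\pm\iota_p}(\beta)}{I_{n(p)}(\beta)},
\]
where $p$ runs over the at most six faces of $q$ in $\sC_2^\Lambda$. The recurrence $I_{l-1}-I_{l+1}=(2l/\beta)I_l$ shows that $I_{l\pm1}/I_l=a_l\mp l/\beta$ with $a_l>0$. By \eqref{e:U}, $a_l^2-l^2/\beta^2\in[e^{-2/\beta},1]$. Hence $|a_l-1|\le2/\beta+l^2/\beta^2$.

Taking $f$ imaginary in \eqref{e:dual} gives $\E e^{tn(p)}\le e^{\beta(\cosh t-1)}$. So $n(p)/\sqrt\beta$ has bounded moments of all orders, while $\xi(q)\sim N(0,s)$. Split the exponential in $r_\pm$ into its $\cosh$ and $\sinh$ parts. Then $r_\pm=\prod_j(\alpha_j\pm\alpha'_j)$ with at most seven factors, and in every $L^k$ with $k<\infty$,
\[
\alpha_j=1+O(\beta^{-1}),\qquad\alpha'_j=O(\beta^{-1/2}),\qquad\sum_j\alpha'_j=Q(q)+O(\beta^{-3/2}).
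\]
Only products with an odd number of factors $\alpha'_j$ survive in $r_+-r_-$. This proves \eqref{e:r}.
\end{proof}

\subsection{Lower bound on the stiffness}

\begin{proposition}\label{prop:rho}
For large $\beta$, one has $\beta-\rho\lesssim\beta\,\eta_0\,|\log\eta_0|^{d+2}$.
\end{proposition}

\begin{proof}
Fix finitely supported forms $f,\psi$ and a cylinder field $X$. Combine \eqref{e:upper} and \eqref{e:CR} in $\Lambda=[-N,N]^d$, and average over the translates of $(f,\psi,X)$ by $x\in[-N/2,N/2]^d$. Let $N\to\infty$ along a subsequence on which the correspondingly averaged kernels $\cI$ converge pointwise. By Lemma~\ref{lem:state},
\begin{equation}\label{e:infinite}
\E_\mu\Big[\ip{f+\dd X}{h''(f+\dd X)}+\sum_e|\nabla X_e|^2\Big]+s\|\dd f\|^2\ge2\ip\psi{\dd f}-\ip\psi{\bar\cI\psi}.
\end{equation}
The limiting kernel $\bar\cI$ is translation invariant and nonnegative. It annihilates $\dd^*w$ for finitely supported $w$, and it satisfies Lemma~\ref{lem:Fisher} with $\cI_0$ now defined on $\Z^d$.

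Let $\hat\cI(k)$ and $\hat\cI_0(k)$ be the symbols of $\bar\cI$ and $\cI_0$, computed with midpoint phases. They are smooth in $k$. The symbol of $\dd$ is $\hat\dd(k)=2\mathrm i\sin(k/2)\wedge\cdot\,$, with the sine taken componentwise. We have $\hat\cI(k)\hat\dd(k)^*L=0$ for all $L\in\Lambda^4\R^d$. Take $k=\e u$, divide by $\e$ and let $\e\to0$. This shows that $\hat\cI(0)$ annihilates the interior product of any vector $u$ with any $L$. \emph{Since $d\ge4$}, these products span $\Lambda^3\R^d$, so $\hat\cI(0)=0$. As $\hat\cI\ge0$, its first derivatives vanish at $0$ too.

Also $0\le\hat\cI_0(k)\le|k|^2/\beta$. By Lemma~\ref{lem:Fisher}, the second derivatives of $\hat\cI-\hat\cI_0$ are bounded by
\[
C\beta^{-1}\sum_{x\in\Z^d}(1+|x|^2)\min\{\eta_0,e^{-c|x|}\}\lesssim\beta^{-1}\eta_0|\log\eta_0|^{d+2}.
\]
Consequently
\[
\hat\cI(k)\le|k|^2/b,\qquad b:=\beta\big(1+C\eta_0|\log\eta_0|^{d+2}\big)^{-1}.
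\]

Inequality \eqref{e:infinite} says that a real quadratic form is nonnegative, so it extends to complex arguments. Apply it to the plane waves $e^{\mathrm ik\cdot m}F$, $e^{\mathrm ik\cdot m}\Psi$ and $e^{\mathrm ik\cdot m}\tau_xV$, restricted to a large box, and divide by the volume. For any $d$-tuple $V$ of cylinder functions we obtain
\[
\E_\mu\Big[\ip{F+\dd(k)V}{h''(F+\dd(k)V)}+\sum_i|\nabla V_i|^2\Big]+s|\hat\dd(k)F|^2
\ge2\operatorname{Re}\ip\Psi{\hat\dd(k)F}-\frac{|k|^2}b|\Psi|^2.
\]
Choose $F=e_1\wedge e_2$, $k=\e e_3$ and $\Psi=b\,\e^{-2}\hat\dd(k)F$. Then $|\hat\dd(k)F|^2=4\sin^2(\e/2)$. As $\e\to0$, the right-hand side tends to $b$, and the left-hand side tends to the functional in \eqref{e:rho}. Hence $\rho\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
For the Wilson action, $|h''|\le\beta$. For the Villain action, $h''(\alpha)=\beta-\beta^2\Var(\alpha+2\pi n)$, where $n$ has weights $e^{-\beta(\alpha+2\pi n)^2/2}$. So $-C\beta^2\le h''\le\beta$ in that case. In both cases $\kappa\le\beta$, and Proposition~\ref{prop:rho} gives the bounds on $\rho$.

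Let $v\in\C^d$ be orthogonal to $k$. By \eqref{e:const}, $\dd_1(k)^*\dd_1(k)v=|k|^2v$, and so
\[
D(k)v-\kappa|k|^2v=\Pi\,\dd_1(k)^*(h''-\kappa)\dd_1(k)v-Y(k)^*Y(k)v.
\]
For the first term, we use
\[
\E_\mu(h''(p)-\kappa)^2\le\E_\mu(\beta-h''(p))^2\lesssim\|h''\|_\infty(\beta-\kappa).
\]
For the second, Lemma~\ref{lem:germ} and \eqref{e:Yv} give $\|Y(k)\|^2\lesssim\|h''\|_\infty|k|^2$ and $\|Y(k)v\|^2=(\kappa-\rho)|k|^2|v|^2$.

By \eqref{e:Yv}, $\rho|k|^2v$ is the orthogonal projection of $D(k)v$ onto the constants, so it is at least as close to $D(k)v$ as $\kappa|k|^2v$ is. With $\lambda_0=\rho|k|^2$, Proposition~\ref{prop:rho} therefore gives, for a suitable choice of the constants in $\eta$,
\begin{equation}\label{e:conc}
\|(D(k)-\lambda_0)v\|^2\le C\|h''\|_\infty(\beta-\rho)|k|^4|v|^2\le\eta^2\lambda_0^2|v|^2.
\end{equation}
If instead $v$ is parallel to $k$, then $D(k)v=0$ by \eqref{e:Yv}. Such $v$ contribute nothing to the left-hand sides of \eqref{e:close1} and \eqref{e:close2}.

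The function $\lambda\mapsto\lambda e^{-t\lambda}$ is $1$-Lipschitz on $[0,\infty)$. So \eqref{e:close2} follows from \eqref{e:conc} by the spectral theorem and Plancherel's theorem.

For \eqref{e:close1}, let $g_\lambda(u)=e^{-\lambda(t-u)}-\one_{u<0}\,e^{\lambda u}$ for $u<t$, and let $\psi(\lambda)=(1-e^{-\lambda t})/\lambda$. Direct integration gives
\[
\int_{-\infty}^t|g_\lambda-g_{\lambda_0}|^2\,du=\frac{(\lambda_0-\lambda)(\psi(\lambda)-\psi(\lambda_0))}{\lambda+\lambda_0}.
\]
Since $\psi\le t$, $\psi$ is decreasing and $\lambda\psi(\lambda)$ is increasing, we have $|\psi(\lambda)-\psi(\lambda_0)|\le t|\lambda-\lambda_0|/\max(\lambda,\lambda_0)$. So the integral is at most $t(\lambda-\lambda_0)^2/\lambda_0^2$. Now integrate against the spectral measure of $D(k)$ at the part of $\widehat f(k)$ orthogonal to $k$, and then over $k$. By \eqref{e:conc} and the It\^o isometry, this proves \eqref{e:close1}.
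\end{proof}

\end{document}
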